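# Isentropes and Lyapunov exponents of skew tent maps: analytic along, singular across

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buczolich and Keszthelyi proved that the isentropes of skew tent maps are $C^1$ curves whose slope determines the Lyapunov exponent. We show that the isentropes are real analytic and extend the slope formula to all orders. We also prove a converse at every parameter: at any non-symmetric skew tent map, the tangent to the isentrope is the only direction in which the Lyapunov exponent is differentiable. Finally, we compute the spacing of the isentropes. The pointwise Hölder exponent of the topological entropy is almost everywhere the entropy divided by the Lyapunov exponent, so the entropy has zero gradient almost everywhere.

## 1. Introduction

For $1-\beta<\alpha<\beta\le1$, let $T_{\alpha,\beta}(x)=\beta x/\alpha$ on $[0,\alpha]$ and $T_{\alpha,\beta}(x)=\beta(1-x)/(1-\alpha)$ on $[\alpha,1]$. We use the coordinates
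$$z=(t,p),\qquad t=\log\frac{\alpha}{1-\alpha},\qquad p=\log\frac{\beta}{1-\alpha}.$$
The parameter region becomes $U=\{\max(0,t)<p\le\log(1+e^t)\}$. The symmetric tent maps lie on the line $t=0$.

Let $h(z)$ be the topological entropy, $\mu_z$ the absolutely continuous invariant probability, and $\gamma(z)=\mu_z([0,\alpha])$. The Lyapunov exponent of $\mu_z$ is
$$\Lambda(z)=p-t\gamma(z).$$
The *isentropes* are the level sets of $h$, or equivalently of the kneading sequence. Each is a graph $\beta=\Psi(\alpha)$, which we write as $p=P(t)$.

### Previous results

The main theorem of Buczolich and Keszthelyi [BK2] says that $\Psi$ is $C^1$ and $\gamma=\alpha+\alpha(1-\alpha)\Psi'/\Psi$. In our coordinates,
$$P\in C^1,\qquad \gamma=P',\qquad \Lambda=P-tP'. \tag{1}$$
They compute $\Psi'$ from an equation $\Theta(\alpha,\beta)=0$ introduced in [BK1]. This requires $\partial_\beta\Theta\neq0$, which they defer to a manuscript in preparation that I have not seen. The best related results known to me are the following.

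* **Along isentropes.** For piecewise expanding maps, Baladi and Smania [BS1, BS2] proved smoothness of topological classes and linear response in tangent directions. See also [GS]. Alsedà, Misiurewicz and Pérez [AMP] proved that $\Lambda$ is continuous on $U$, and that every pair with $\frac12\log2<h\le\log 2$ and $0<\Lambda\le h$ occurs.
* **Across isentropes.** Keller [K] obtained the modulus of continuity $\delta\log(1/\delta)$ for invariant densities under a uniform Lasota–Yorke inequality. In transverse directions, linear response fails for suitably chosen observables [BS1]. De Lima and Smania [LS] considered a fixed Lipschitz observable of positive variance in a transverse family of mixing maps. They proved that its average is not Lipschitz on any set of positive measure, which gives non-differentiability at *almost every* parameter.
* **Entropy.** It is strictly increasing in $\beta$ [MV]. Pointwise Hölder exponents are known at typical parameters for the entropy of quadratic maps [DM] and for the fair entropy of symmetric tent maps [GG].

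### Results

Put $S_n(x)=\#\{0\le j<n:T^j_{\alpha,\beta}(x)\le\alpha\}$.

**Theorem A (the slope formula to all orders).** Every isentrope $P$ is real analytic, and $\partial_\beta\Theta<0$ on it. At each of its points $z=(t,P(t))$ the following hold.

1. Whenever $t+u$ is in the domain of $P$, the ratio of $\int_0^1e^{uS_n}dx$ to $e^{n(P(t+u)-P(t))}$ is bounded away from $0$ and $\infty$ as $n\to\infty$. Thus $P(t+u)-P(t)$ is the limiting cumulant generating function of $S_n$.
2. $P'(t)=\gamma$, and
$$P''(t)=\lim_{n\to\infty}\frac1n\int_0^1(S_n-n\gamma)^2dx>0 .$$
3. Along the isentrope, $\Lambda$ is analytic and $d\Lambda/dt=-tP''(t)$. So $\Lambda$ increases strictly for $\alpha<\frac12$, equals $h$ at $\alpha=\frac12$, and decreases strictly for $\alpha>\frac12$. In particular, at most two parameters share a given pair $(h,\Lambda)$.

**Theorem B (a converse at every parameter).**

1. On compact subsets of $U$, the functions $\gamma$ and $\Lambda$ have modulus of continuity $O(\delta\log(1/\delta))$. On no nonempty open set does either have modulus $o(\delta\log(1/\delta))$.
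2. Let $z(s)$ be a $C^2$ curve in $U$ through any point $z=z(0)$. Then $\gamma(z(s))$ is differentiable at $s=0$ if and only if $\dot z(0)$ is tangent to the isentrope through $z$. The same holds for $\Lambda$ if $\alpha\ne\frac12$ at $z$.
3. The slope field $\gamma$ of the isentropes is differentiable at no point of $U$. The Lyapunov exponent is differentiable exactly at the points with $\alpha=\frac12$.

Call $z$ *periodic* if the turning point is periodic. For non-periodic $z$, let $g(z)=\lim S_n(\beta)/n$, when the limit exists. This is the frequency of the letter $L$ in the kneading sequence, so it is constant on isentropes. The *holonomy* $\Phi_{t,t_1}$ is the map $P(t)\mapsto P(t_1)$, where $P$ ranges over isentropes defined at both points. In particular $\Phi_{t,0}=h(t,\cdot)$.

**Theorem C (the spacing of isentropes).**

1. Let $z=(t,p)$ be any non-periodic parameter at which $g=g(z)$ exists, and let $P$ be its isentrope. For every $t_1$ in the domain of $P$,
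$$\lim_{p'\to p}\frac{\log|\Phi_{t,t_1}(p')-\Phi_{t,t_1}(p)|}{\log|p'-p|}=\frac{P(t_1)-t_1g}{P(t)-tg}.$$
2. Let $E$ be the set of non-periodic $z$ with $g(z)=\gamma(z)$. Then $E$ has full measure in every vertical section of $U$, but meets each isentrope at most once. Hence every holonomy between distinct vertical lines is singular.
3. At every point of $E$,
$$\lim_{\beta'\to\beta}\frac{\log|h(\alpha,\beta')-h(\alpha,\beta)|}{\log|\beta'-\beta|}=\frac h\Lambda .$$
At almost every point of $U$, the function $h$ is differentiable with zero gradient.
4. For $t\ne0$, let $\nu_t$ be the Stieltjes measure of $h(t,\cdot)$. At $\nu_t$-almost every point its local dimension is $P(0)/(P(t)-tP'(0))<1$, where $P$ is the isentrope through that point.

**What is new.** Theorem A contains (1), and its proof does not use (1). Its link between kneading determinants and pressure is in the spirit of [BR, RT]. The main new results are B(2), B(3) and Theorem C. Theorem B has no exceptional parameters and no mixing hypothesis, and C(1) needs no slow recurrence hypothesis. That $E$ has full measure also follows from Schnellmann's typicality theorem [S]; we include a short proof.

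## 2. Preliminaries

Put $a=e^{t-p}=\alpha/\beta$, $b=e^{-p}=(1-\alpha)/\beta$ and $\theta=\max(a,b)$. The region $U$ is given by $a,b<1\le a+b$. The change of variable $x\mapsto(x-\alpha)/(\beta-\alpha)$ turns $T_{\alpha,\beta}$ into
$$F(x)=F_z(x)=\begin{cases}1+x/a,&x\le0,\\ 1-x/b,&x\ge0,\end{cases}\qquad\text{on } I=\Big[\frac{-a}{1-a},\frac{b}{1-a}\Big].$$

An *itinerary* of $x\in I$ is any $\omega\in\{L,R\}^{\mathbb N_0}$ such that $F^nx\le0$ when $\omega_n=L$ and $F^nx\ge0$ when $\omega_n=R$. Both letters are allowed at $0$, so this relation is closed in $(z,x,\omega)$. We write $\omega|n$ for the prefix of length $n$.

For a word $w$ of length $n$ with $l(w)$ letters $L$, put
$$d_w=a^{l(w)}(-b)^{n-l(w)}=\pm e^{t\,l(w)-np}.$$
The points with an itinerary beginning with $w$ form a closed interval $I_w$, possibly empty or a point, and
$$x-y=d_w(F^nx-F^ny)\qquad(x,y\in I_w). \tag{2}$$
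Call $w$ *admissible* if $|I_w|>0$.

We use three known facts.

* **(F1)** [MV; see also BK2, §2]. The level sets of the kneading sequence are graphs of continuous functions $P$ on open intervals containing $0$. For fixed $t$, the kneading sequence and the entropy increase strictly with $p$. Since $h(0,p)=p$, we have $h=P(0)$ on the graph of $P$.
* **(F2)** [MT, CE]. Two maps on one isentrope are conjugate by an increasing homeomorphism. If $h(z')\le h(z)$, every word admissible for $z'$ is admissible for $z$.
* **(F3)** [LY; see also BK2, §3]. Each $F_z$ has exactly one invariant probability density.

Define the weighted kneading series
$$D_\omega(z)=\sum_{n\ge0}d_{\omega|n}(z).$$
It is analytic on the convex set $\{p>\max(0,t)\}$, and all its derivatives are jointly continuous in $(\omega,z)$. They are therefore bounded on compact sets, uniformly in $\omega$.

If $\omega$ is an itinerary of $x$, iterating $x=d_{\omega|1}(Fx-1)$ gives
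$$x=d_{\omega|n}F^nx-\sum_{k=1}^nd_{\omega|k},\qquad\text{hence}\qquad x=1-D_\omega(z). \tag{3}$$

A *critical itinerary* is an itinerary of the critical value $1$. By (3), it satisfies $D_\omega(z)=0$, as observed in [AMP]. For non-periodic $z$ there is exactly one critical itinerary. If $0$ has period $q$, they are the sequences $wX_1wX_2\dots$, where $w$ is a fixed word of length $q-1$ and the letters $X_i$ are arbitrary.

Let $\kappa(z)$ be the limit of the itineraries of $x$ as $x\uparrow1$. It is a critical itinerary, and all its prefixes are admissible. Both $\kappa$ and the set of critical itineraries are constant on isentropes.

Below, $C$ denotes positive constants, and $\asymp$ means that a ratio lies between two positive constants.

**Lemma 1.** If $0$ has period $q$ and $w$ is as above, then $\lambda:=(a+b)|d_w|<1$.

*Proof.* The number $\lambda$ is the sum of the reciprocals of the absolute one-sided slopes of $F^q$ at $0$. We use induction on $q$. Always $q\ge2$, and $w$ begins with $R$. So if $b(a+b)<1$, then $\lambda\le b(a+b)<1$.

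Suppose $b(a+b)\ge1$. On $I'=[-a/(1+b),\,b/(1+b)]$ we have $F>0$. Direct substitution shows that $x\mapsto-bx/(1-b)$ conjugates $F^2|I'$ to the map with $(b^2,ab)$ in place of $(a,b)$. This parameter lies in $U$. Hence $q$ is even, and the new map has period $q/2$ and the same $\lambda$. ∎

**Lemma 2 (transversality).** We have $\partial_pD_\omega(z)\asymp1$, uniformly for $z$ in a compact subset of $U$ and all critical itineraries $\omega$ of $z$.

*Proof.* These pairs $(z,\omega)$ form a compact set, so it suffices to prove positivity. Write $d_n=d_{\omega|n}$ and $x_n=F^n(1)$, and let $\phi_x$ be the indicator of $I\cap(-\infty,x]$. Following Ito, Tanaka and Nakada [ITN], put
$$\rho=\sum_{n\ge0}d_n\phi_{x_n}.$$
The transfer operator satisfies $\mathcal L\phi_x=a\phi_{Fx}$ for $x\le0$, and $\mathcal L\phi_x=(a+b)\phi_1-b\phi_{Fx}$ for $x\ge0$. So $\mathcal L\rho-\rho$ is a multiple of $\phi_1$. Its integral is zero, so $\mathcal L\rho=\rho$. The positive and negative parts of $\rho$ are then fixed as well. By (F3), $\rho$ is a multiple of the invariant density.

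We claim that this multiple is positive. By dominated convergence,
$$\rho(1-)=\sum_{n:\,x_n=1}d_n.$$
In the non-periodic case this equals $1$. In the periodic case it equals $1+e_1+e_1e_2+\cdots$, where $e_i\in\{e_+,-e_-\}$, $e_\pm>0$ and $e_++e_-=\lambda<1$. The interval
$$\Big[1-\frac{e_-}{1-e_+},\ \frac1{1-e_+}\Big]\subset(0,\infty)$$
contains $1$ and is mapped into itself by $y\mapsto1+e_+y$ and by $y\mapsto1-e_-y$. So $\rho(1-)>0$ in both cases, which proves the claim.

Finally, $\sum d_n=0$, and (3) gives $d_nx_n=-\sum_{k>n}d_k$. Therefore
$$0<\int_I\rho=\sum_nd_nx_n=-\sum_kk\,d_k=\partial_pD_\omega(z).\qquad∎$$

For an interval $J\subset I$, let $Z_n(J)$ be the sum of $|d_w|$ over the words of length $n$ with $|J\cap I_w|>0$. The next estimate is of Lasota–Yorke type. It is uniform even near periodic parameters.

**Lemma 3.** For each compact $K\subset U$ there are $C$ and $\vartheta<1$ such that $Z_n(J)\le C(\vartheta^n+|J|)$ for all $z\in K$, all $J$ and all $n$.

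*Proof.* It suffices to work near one parameter $z_0$. For $F_{z_0}$ and a point $x$, consider the sum of $|d_w|$ over words of length $N$ with $x\in I_w$. If the orbit of $x$ meets $0$ at most once, this sum is at most $2\theta^N$. Otherwise $z_0$ is periodic. If the first visit to $0$ is at a time $j<N$, the sum is at most $2\theta^j\lambda^{\lfloor(N-j-1)/q\rfloor}$; if it is later, the sum is at most $\theta^N$. By Lemma 1, we can fix $N$ so that the sum is at most $1/4$ for every $x$.

There is then $\eta>0$ such that $Z_N(J)\le1/2$ whenever $|z-z_0|\le\eta$ and $|J|\le\eta$. Otherwise we could take $z_k\to z_0$, intervals shrinking to a point $x$, and a fixed set of words of total weight above $1/2$ whose cylinders meet these intervals. Closedness of the itinerary relation would contradict the bound $1/4$ at $x$.

Subdividing gives $Z_N(J)\le\frac12(1+|J|/\eta)$ for all $J$. By (2),
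$$Z_{n+N}(J)=\sum_{|w|=n}|d_w|\,Z_N\big(F^n(J\cap I_w)\big)\le\frac12Z_n(J)+\frac{|J|}{2\eta}.$$
Iterate, using $Z_n\le2^N$ for $n<N$. ∎

## 3. Along an isentrope: proof of Theorem A

**Analyticity.** Let $\omega$ be any critical itinerary of the isentrope. Then $D_\omega(t,P(t))=0$ and $P$ is continuous. By Lemma 2 and the implicit function theorem, $P$ is analytic, and
$$\partial_tD_\omega+P'\,\partial_pD_\omega=0\quad\text{on the isentrope}. \tag{4}$$

The function of [BK1, BK2] is $\Theta=\Sigma-\beta$, where $\Sigma=\sum_{n:\,\omega_n=R}d_{\omega|n}$. From $D_\omega-1=a(D_\omega-\Sigma)-b\Sigma$ and $a+b=1/\beta$ we get $\Theta=-(\beta-\alpha)D_\omega$. So Lemma 2 gives $\partial_\beta\Theta<0$ on the isentrope.

**The conjugacies.** Fix $z=(t,P(t))$. Let $H_\tau$ conjugate $F_z$ to $F_{(\tau,P(\tau))}$, and write $|J|_\tau=|H_\tau J|$. By (3),
$$H_\tau(x)=1-D_\omega(\tau,P(\tau))$$
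for any itinerary $\omega$ of $x$. The first two $\tau$-derivatives are therefore bounded near $t$, uniformly in $x$. Put
$$v(x)=\partial_\tau H_\tau(x)\big|_{\tau=t}=-\big(\partial_tD_\omega+P'(t)\,\partial_pD_\omega\big)(z). \tag{5}$$
This function is continuous, being a uniform limit of difference quotients, and $v(1)=0$.

For an admissible word $w$ of length $n$, let $m_w(\tau)=|F^nI_w|_\tau$. Then
$$|I_w|_\tau=e^{\tau l(w)-nP(\tau)}m_w(\tau),\qquad \sum_{|w|=n}|I_w|_\tau=|I|_\tau. \tag{6}$$
All sums in this section run over admissible words.

**Part 1.** With $\tau=t+u$,
$$|I|\int_0^1e^{uS_n}dx=\sum_we^{ul(w)}|I_w|=e^{n(P(\tau)-P(t))}\sum_w|d_w(\tau,P(\tau))|\,m_w(t).$$
The last sum is bounded above by Lemma 3.

If $m_w(t)$ is replaced by $m_w(\tau)$, that sum equals $|I|_\tau$. By Lemma 3, the words with $m_w(\tau)<\eta$ contribute at most $C\eta$ to it. So for a small fixed $\eta$, the words with $m_w(\tau)\ge\eta$ have total weight $\sum|d_w(\tau,P(\tau))|$ bounded below. For these words $m_w(t)$ is also bounded below, by uniform continuity of $H_\tau$. This proves part 1.

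**The first two derivatives.** The functions $m_w$ are nonnegative and uniformly bounded in $C^2$ near $t$. Taylor's formula at $t\pm c\sqrt{m_w(t)}$, with $c$ small and fixed, gives
$$|m_w'(t)|\le C\sqrt{m_w(t)}.$$
Put $k_w=l(w)-nP'(t)$ and $V_n=\sum_w|I_w|k_w^2$. Differentiating (6) twice at $\tau=t$ gives
$$V_n-nP''(t)|I|+2\sum_w|d_w|k_wm_w'+\sum_w|d_w|m_w''=O(1).$$
By Lemma 3, $\sum|d_w|\le C$. So the last sum is $O(1)$, and the preceding one is $O(\sqrt{V_n})$ by Cauchy–Schwarz. Thus
$$V_n=nP''(t)|I|+O\big(1+\sqrt{V_n}\big). \tag{7}$$

In particular $V_n=O(n)$. Hence $S_n/n\to P'(t)$ in Lebesgue measure, and so in $\mu_z$-measure. Since $0\le S_n/n\le1$ and $\int S_n\,d\mu_z=n\gamma$, we get $P'(t)=\gamma$. Now (7) gives the formula for $P''$.

To prove $P''>0$ we study $v$, which is an analogue of the Takagi function (compare [HY]). Differentiating (2) along the isentrope gives, for $x,y\in I_w$ and $|w|=n$,
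$$v(x)-v(y)=d_w\big(v(F^nx)-v(F^ny)\big)+(l(w)-n\gamma)(x-y). \tag{8}$$
Write $v[x,y]=(v(x)-v(y))/(x-y)$. For a fixed map, part (a) of the next lemma is a special case of a result in [GS].

**Lemma 4.**

(a) $v$ has modulus of continuity $O(\delta\log(1/\delta))$, uniformly for $z$ in a compact subset of $U$.

(b) $v$ has no finite left derivative at any $x\in I\setminus\{\min I\}$.

*Proof.* (a) Let $J=[x,y]$. Summing (8) over the intervals $J\cap I_w$ gives
$$|v(x)-v(y)|\le2\|v\|_\infty Z_n(J)+n|J|.$$
By (5), $\|v\|_\infty$ is bounded on compact sets of parameters. Apply Lemma 3 with the least $n$ such that $\vartheta^n\le|J|$.

(b) Let $[x-r_n,x]$ be the longest interval ending at $x$ that lies in some $I_w$ with $|w|=n$. Then $0<r_n\le\theta^n|I|$. Fix $\theta'\in(\theta,1)$. For infinitely many $n$ we have $r_{n+1}\le\theta'r_n$.

For such $n$, the point $y=x-r_{n+1}$ is interior to $[x-r_n,x]\subset I_w$, and $F^ny=0$ by maximality. Put
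$$c=\min(1,1/\theta'-1),\qquad \eta=\frac{c\,r_{n+1}}{|d_w|},\qquad y_L=y-d_wa\eta,\qquad y_R=y+d_wb\eta .$$
Both $y_L$ and $y_R$ lie in $[x-r_n,x]$. Moreover $y,y_L\in I_{wL}$ and $y,y_R\in I_{wR}$. The map $F^{n+1}$ sends $y$ to $1$ and sends both $y_L$ and $y_R$ to $1-\eta$. So (8) gives
$$v[y_L,y]-v[y_R,y]=1.$$
The three points lie in $[x-2r_{n+1},x]$, and $|y_L-y|$ and $|y_R-y|$ are at least $c\min(a,b)r_{n+1}$. If $v$ had a finite left derivative at $x$, both quotients would converge to it. This is a contradiction. ∎

Suppose now that $P''(t)=0$. By (7), $V_n$ is bounded. By (6), the increment of $v$ over $I_w$ is $k_w|I_w|+|d_w|m_w'$. The absolute values of these increments sum to at most $\sqrt{|I|V_n}+C$, which is bounded in $n$. The partitions $\{I_w\}$ have mesh tending to zero and $v$ is continuous, so $v$ has bounded variation. It is then differentiable almost everywhere, contradicting Lemma 4(b). Hence $P''>0$, which completes part 2.

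Part 3 follows from $\Lambda=P-tP'$ and $h=P(0)$. ∎

## 4. Across the isentropes: proof of Theorem B

### 4.1 From parameters to phase space

Let $z,z'$ lie in a compact subset of $U$, with $h(z')\le h(z)$. Put
$$G=D_{\kappa(z')},\qquad x=1-G(z).$$
By (F2), every prefix of $\kappa(z')$ is admissible for $z$. By compactness and (3), $\kappa(z')$ is an itinerary of $x$ under $F_z$.

Since $G(z')=0$, we have $|1-x|\le C|z-z'|$. If $z=(t,p)$ and $z'=(t,p')$ with $p-p'>0$ small, Taylor's formula and Lemma 2 give
$$1-x=G(z)\asymp p-p'. \tag{9}$$

Let $Y=\partial_t+\gamma(z)\partial_p$, with its coefficient frozen at $z$, and let $v$ be the function (5) for $F_z$. By (5), $YG(z)=-v(x)$. By (4), $YG(z')=(\gamma(z)-\gamma(z'))\,\partial_pG(z')$. Hence
$$\big(\gamma(z)-\gamma(z')\big)\,\partial_pG(z')=-v(x)-\big(YG(z)-YG(z')\big). \tag{10}$$

### 4.2 The modulus of continuity

The last bracket in (10) is $O(|z-z'|)$, and $v(1)=0$. So Lemmas 2 and 4(a) give the stated modulus for $\gamma$, and hence for $\Lambda=p-t\gamma$.

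For sharpness, note that every vertical segment contains a periodic parameter. Otherwise $\kappa$ would be continuous on the segment, hence constant, contrary to (F1). So every open set contains an arc of a periodic isentrope, of period $q$ say. Since $P''>0$, we can choose $z$ on this arc with $t\ne0$ and $l(\kappa|q)\ne q\gamma$.

On a left neighbourhood of $1$, the map $F^q$ is affine, increasing and expanding, and it fixes $1$. There (8) reads
$$v[x,1]=v[F^qx,1]+l(\kappa|q)-q\gamma.$$
Iterating until the orbit leaves this neighbourhood gives $|v[x,1]|\asymp\log\frac1{1-x}$ as $x\uparrow1$. By (9) and (10),
$$|\gamma(t,p)-\gamma(t,p-\delta)|\asymp\delta\log(1/\delta).$$
The same holds for $\Lambda$, because $t\ne0$. This proves B(1).

### 4.3 Transverse curves

**Proposition 5.** Let $z(s)=z-s\xi+O(s^2)$, $s\ge0$, be a continuous curve in $U$ with $\xi_2-\gamma(z)\xi_1>0$. Then $(\gamma(z)-\gamma(z(s)))/s$ has no finite limit as $s\downarrow0$.

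*Proof.* Assume that the limit exists. We show that $v$ has a finite left derivative at $1$, which contradicts Lemma 4(b). Throughout, $F=F_z$.

*Step 1: a derivative along a subset.* Let $\omega$ be any critical itinerary of $z(s)$. Taylor's formula at $z(s)$ and (4) give
$$D_\omega(z)=s\,\partial_pD_\omega(z(s))\,\big(\xi_2-\gamma(z(s))\xi_1\big)+O(s^2). \tag{11}$$
By Lemma 2 and the continuity of $\gamma$, there are $C_0>1$ and $s_0>0$ such that, for all these $\omega$,
$$s/C_0\le D_\omega(z)\le C_0s\qquad(0<s\le s_0). \tag{12}$$

Shrink $s_0$ so that these points $z(s)$ lie below the isentrope through $z$. Apply §4.1 with $z'=z(s)$, and write $G_s$ and $x(s)$ for $G$ and $x$. By (12), $x(s)\to1$ from the left. Its itinerary $\kappa(z(s))$ therefore tends to $\kappa(z)$. So $G_s\to D_{\kappa(z)}$ locally uniformly, with all derivatives.

It follows that $\partial_pG_s(z(s))$ has a positive limit, and by (11) so does $(1-x(s))/s$. Also $(YG_s(z)-YG_s(z(s)))/s$ converges. By (10) and our assumption, $v[x(s),1]$ tends to a finite number $k$.

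Put $\psi(x)=v(x)-k(x-1)$ and $M(r)=\max_{[1-r,1]}|\psi|$. We have shown that
$$\psi(x(s))=o(s). \tag{13}$$
It remains to prove $M(r)=o(r)$.

*Step 2: the gaps of this subset.* Let $y=1-r$ with $r>0$ small, and put
$$s^*=\inf\{s\in(0,s_0]:x(s)\le y\},\qquad B=C_0^2.$$
By (12), $r/C_0\le s^*\le C_0r$.

Choose one sequence $s\to s^*$ with $x(s)\le y$ and another with $x(s)>y$. Pass to subsequences along which $\kappa(z(s))$ converges, to $\omega^-$ and $\omega^+$ respectively. By closedness, $\omega^\pm$ are critical itineraries of $z(s^*)$. They are also itineraries under $F$ of points $x^-\le y\le x^+$. By (12), (13) and the continuity of $\psi$,
$$x^\pm\in[1-Br,1],\qquad\psi(x^\pm)=o(r).$$

If $z(s^*)$ is not periodic, then $\omega^-=\omega^+$. So $y=x^\pm$ and $\psi(y)=o(r)$.

Suppose $z(s^*)$ has period $q$. Then $\omega^\pm$ share their first $q-1$ letters, so $F^{q-1}$ is affine on $[x^-,x^+]$. Hence $y$ shares a cylinder $I_w$ of length $q$ with one of $x^\pm$; call that point $x'$.

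The $q$-fold shifts of $\omega^\pm$ are again critical itineraries of $z(s^*)$. By (3) and (12), $F^qx^\pm\in[1-Br,1]$. Since $F^q$ is concave on $[x^-,x^+]$ and at most $1$, also $F^qy\in[1-Br,1]$. By (2), $|y-x'|\le\theta^qBr$. Again by (2), identity (8) holds with $\psi$ in place of $v$. It gives
$$|\psi(y)|\le|\psi(x')|+2\theta^qM(Br)+q\theta^qBr .$$

Moreover $q\to\infty$ as $r\to0$. Indeed, there are finitely many isentropes of each period, the point $x(s)$ depends only on the isentrope through $z(s)$, and $0<1-x(s^*)\le Br$.

*Step 3: iteration.* By Step 2, there is a nondecreasing function $\varepsilon(r)$, tending to $0$ with $r$, such that
$$M(r)\le\varepsilon(r)\big(r+M(Br)\big).$$
So $\varphi(r)=M(r)/r$ satisfies
$$\varphi(r)\le\varepsilon(r)\big(1+B\varphi(Br)\big). \tag{14}$$
Choose a small $r_0$ with $B\varepsilon(r_0)\le\frac12$, and let $A\ge1$ bound $\varphi$ on $[r_0,Br_0]$. Induction over the intervals $[B^{-j}r_0,B^{1-j}r_0]$ gives $\varphi\le A$ on $(0,r_0]$. Then (14) gives $\varphi(r)\to0$. So $v$ has left derivative $k$ at $1$, the desired contradiction. ∎

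### 4.4 Conclusion

If a $C^2$ curve is transverse to the isentrope, Proposition 5 applies to one of its two halves. If it is tangent, then $p(s)=P(t(s))+O(s^2)$, and B(1) gives
$$\gamma(z(s))=P'(t(s))+O\big(s^2\log(1/|s|)\big),$$
which is differentiable at $0$. For $t\neq0$, the relation $\Lambda=p-t\gamma$ transfers both conclusions to $\Lambda$. This proves B(2).

Proposition 5 applies at every point of $U$ with $\xi=(0,1)$. So $\gamma$ is nowhere differentiable, and $\Lambda$ is not differentiable where $t\ne0$. At a point $z_0$ of the line $t=0$, continuity of $\gamma$ gives $\Lambda=p-t\gamma(z_0)+o(|t|)$, so $\Lambda$ is differentiable there. This proves B(3). ∎

## 5. The spacing of isentropes: proof of Theorem C

The isentropes solve $dp/dt=\gamma(t,p)$. Extend $\gamma$ above the top edge of $U$, which is itself an isentrope, so that it is constant in $p$ there. By B(1), Osgood's uniqueness criterion applies. So the isentropes are the maximal solutions in $U$, and they depend continuously on initial conditions. In particular, $\Phi_{t,t_1}$ is defined and continuous for parameters in $U$ near $(t,p)$.

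### Part 1

Let $Q$ be the isentrope through $(t,p')$, where $p'\ne p$ is close to $p$. Let $P^+$ be the upper of $P$ and $Q$, and let $F=F_{(t,P^+(t))}$. Let $x$ be the point whose $F$-itinerary is the sequence $\kappa$ of the lower isentrope, and put $J=[x,1]$.

Measure lengths $|\cdot|_\tau$ along $P^+$, for $\tau\in\{t,t_1\}$. Applying (9) at both values of $\tau$ gives
$$|J|_\tau\asymp|P(\tau)-Q(\tau)|. \tag{15}$$
Whichever isentrope is the upper one, an endpoint of $J$ has itinerary $\kappa(z)$.

Put $\chi_\tau=P(\tau)-\tau g$. This is positive, because $0\le g\le1$ and $P(\tau)>\max(0,\tau)$. Fix $0<\varepsilon<\frac12\min(\chi_t,\chi_{t_1})$.

Set $J_0=J$. Given $J_i$, let $n_i\ge0$ be least with $0\in F^{n_i}J_i$, which exists by expansion, and put $J_{i+1}=F^{n_i+1}J_i$. Each $J_i$ has right endpoint $1$. All itineraries of points of $J_i$ begin with the same word $w_i$ of length $n_i$. The last iterate changes length by a bounded factor, so
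$$\log\frac{|J_{i+1}|_\tau}{|J_i|_\tau}=n_iP^+(\tau)-\tau\,l(w_i)+O(1).$$

If $J_i\supset J$, then $w_i$ is a prefix of $\kappa(z)$, in which $L$ has frequency $g$. So there is $N\ge1$ with the following property. For $p'$ close enough to $p$, the conditions $J_i\supset J$ and $n_i\ge N$ imply
$$\Big|\log\frac{|J_{i+1}|_\tau}{|J_i|_\tau}-n_i\chi_\tau\Big|\le\varepsilon n_i. \tag{16}$$
In that case $J_{i+1}$ is longer than $J_i$ by a definite factor, and so contains it. Hence there is a first index $k$ with $n_k<N$, and (16) holds for all $i<k$.

Since $z$ is not periodic, there is $\eta>0$ such that, for $p'$ near $p$, the iterates of $[1-\eta,1]$ under $F_{(\tau,P^+(\tau))}$ avoid $0$ up to time $N$. Hence $\eta\le|J_k|_\tau\le C$. Summing (16), with $n=\sum_{i<k}n_i$, gives
$$\big|\log|J|_\tau+n\chi_\tau\big|\le\varepsilon n+C_\varepsilon\qquad(\tau=t,t_1).$$
As $p'\to p$ we have $|J|\to0$, so $n\to\infty$. Since $\varepsilon$ is arbitrary, (15) proves part 1.

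### Part 2

Fix $t$ and $\varepsilon>0$. Let $\mathcal B$ be the Borel set of $p$ with
$$\limsup_n\Big|\frac{l(\kappa(t,p)|n)}n-\gamma(t,p)\Big|>2\varepsilon.$$
We show that every $p_0$ has a left neighbourhood in which $\mathcal B$ is null. Then $\mathcal B$ has no density point, so it is null.

Let $P$ be the isentrope through $z_0=(t,p_0)$, and let $\gamma_0=P'(t)$. Choose $u>0$ so small that $P(t\pm u)-P(t)\mp u\gamma_0\le u\varepsilon/2$. Let $W_n$ be the set of words of length $n$, admissible for $z_0$, with $|l(w)-n\gamma_0|\ge\varepsilon n$. Lemma 3 at the two parameters $(t\pm u,P(t\pm u))$ gives
$$\sum_{w\in W_n}|d_w(z_0)|\le e^{-u\varepsilon n}\sum_\pm\ \sum_{w\text{ admissible}}|d_w(z_0)|\,e^{\pm u(l(w)-n\gamma_0)}\le Ce^{-u\varepsilon n/2}.$$

Take $0<\delta\le u\varepsilon/4$ so small that (9) holds on $A=[p_0-\delta,p_0]$ and $|\gamma-\gamma_0|\le\varepsilon$ there. Suppose that $p'<p''$ lie in $A$ and that their sequences $\kappa',\kappa''$ begin with the same word $w$ of length $n$. By (9),
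$$p''-p'\le C\,(D_{\kappa'}-D_{\kappa''})(t,p'')\le C|d_w(t,p'')|\le Ce^{\delta n}|d_w(z_0)|.$$
So the set of $p\in A$ with $\kappa(t,p)|n\in W_n$ has measure at most $Ce^{-u\varepsilon n/4}$. By (F2), each point of $\mathcal B\cap A$ lies in infinitely many of these sets. The Borel–Cantelli lemma shows that $\mathcal B\cap A$ is null.

Each vertical section contains only countably many periodic parameters. So $E$ has full measure in it.

On an isentrope, $g$ is constant if it exists, while $\gamma=P'$ is strictly increasing by Theorem A. So $E$ meets the isentrope at most once. Consequently a holonomy between distinct vertical lines carries a set of full measure into a null set. This is the mechanism of Katok's example [M], which also occurs for analytic unimodal maps [AM].

### Parts 3 and 4

At $z\in E$, part 1 with $t_1=0$ gives the exponent $P(0)/(p-t\gamma)=h/\Lambda$. Replacing $p$ by $\beta$ does not change it.

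If $t\ne0$, this exponent exceeds $1$ by A(3). So $h(t,p')-h(t,p)=o(|p'-p|)$. All isentropes have slope in $[0,1]$, so the isentrope $Q$ through a nearby point $z'$ satisfies $|Q(t)-p|\le2|z'-z|$. Hence
$$h(z')-h(z)=h(t,Q(t))-h(t,p)=o(|z'-z|).$$
By part 2 and Fubini's theorem, this holds at almost every $z\in U$, which proves part 3.

The measure $\nu_t$ is the pullback under $\Phi_{t,0}$ of Lebesgue measure on the line $t=0$. By part 2 on that line, $\nu_t$-almost every point is non-periodic and has $g=P'(0)$. Part 1 then gives the local dimension $P(0)/(P(t)-tP'(0))$. It is less than $1$ because $P$ is strictly convex. ∎
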